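\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\erf}{\mathop{\rm erf}}
\newcommand{\erfc}{\mathop{\rm erfc}}
\newcommand{\reff}{\rho_{\rm eff}}

\begin{document}

\title{Gravitational bound on the DAMPE excess from decaying right-handed neutrino dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tentative peak near $1.4$ TeV in the electron plus positron spectrum of the DArk Matter Particle Explorer (DAMPE) has been attributed to a $3$ TeV right-handed neutrino (RHN) dark matter (DM) of the minimal $U(1)_{B-L}$ model, decaying in a nearby sub-halo with a lifetime $\tau_\chi\simeq(1$--$2)\times10^{28}$ s.
In this paper, we replace the estimate behind this interpretation by an exact sum rule, which expresses the electron excess through the gravitational potential of the DM for an arbitrary distribution.
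From it we derive an upper bound on the excess from a spherical sub-halo of any mass, distance and non-increasing density profile.
The bound involves only the DM density at the Sun and the acceleration that the sub-halo gives to the Solar System, and both of its coefficients are optimal.
For standard propagation parameters, the canonical DM density at the Sun and the Gaia limit on this acceleration, we find that the peak requires $\tau_\chi\lesssim5\times10^{27}$ s, below the gamma-ray limit adopted for this model.
The proposed sub-halo at $0.1$ kpc with $\tau_\chi=2\times10^{28}$ s would have to pull on the Sun twice as strongly as the whole Galaxy.
For all other DM distributions, we obtain a minimum acceleration signal in pulsar timing and an upper bound on the probability of the peak.
\end{abstract}

\maketitle

\section{Introduction}

Right-handed neutrinos (RHNs) with Majorana masses account for the smallness of the observed neutrino masses through the seesaw mechanism~\cite{Seesaw}.
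If $B-L$ is gauged~\cite{BL}, three of them cancel the anomalies of the new symmetry.
Two are enough for the oscillation data, so the third can be long-lived and serve as the dark matter (DM)~\cite{Anisimov,OS2010}.
Its decays then contribute to the cosmic rays.

In 2017, the DArk Matter Particle Explorer (DAMPE) found an excess of cosmic-ray electrons plus positrons (CREs) in one energy bin near $1.4$ TeV~\cite{DAMPE}.
The excess has not been confirmed, and the CALorimetric Electron Telescope (CALET) disagrees with the DAMPE flux in that bin at $4.8\sigma$~\cite{CALET}.
A feature this narrow needs a source within a few hundred parsecs.
DM sub-halos with specified density profiles have been studied as such a source, for annihilation~\cite{Yuan,Jin,Ghosh,Coogan} and for decay~\cite{Pan}.
In particular, Ref.~\cite{Coogan} combined the line width, the CRE anisotropy, gamma rays and sub-halo statistics for annihilation, and noted that gamma-ray limits disfavor decay.

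Okada and Seto~\cite{OS} proposed that the peak comes from the decay $\chi\to e^\pm W^\mp$ of a $3$ TeV RHN DM in a sub-halo about $0.1$ kpc away.
By rescaling a fit for annihilation, they estimated $\tau_\chi\sim2\times10^{28}$ s, close to the gamma-ray limit.
Gamma-ray limits on $\tau_\chi$ cannot settle this proposal by themselves, since a longer lifetime can be compensated by a heavier sub-halo.

A heavier sub-halo, however, also attracts the Sun more strongly.
The acceleration of the Solar System is a known probe of unseen masses~\cite{ZT}.
It has been measured with quasars~\cite{Gaia,NM} and constrained with binary pulsars~\cite{Wang}, which have also been used to search for sub-halos~\cite{Chakrabarti}.
To our knowledge, these measurements have not been connected to the CRE flux from DM decay.

In this paper, we make this connection.
The decay source is linear in the DM density and the diffusion operator is a Laplacian, so the CRE excess is fixed by the Newtonian potential of the DM.
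This leads to an upper bound on the excess that is free of the mass, size, distance and profile of the sub-halo.
It applies to any decaying DM, and it limits CRE lines whether or not the DAMPE peak is real.
For the RHN DM, it rules out the proposed sub-halo at the proposed lifetime.

In Sec.~\ref{sec:2}, we recall the model and collect the constraints from gamma rays and from the acceleration of the Solar System.
In Sec.~\ref{sec:3}, we derive the sum rule and the bound, apply them to the DAMPE data, and examine the distributions that the bound does not cover.
Sec.~\ref{sec:4} contains our summary.

\section{The RHN DM and Observational Constraints}
\label{sec:2}

\subsection{The model}

The minimal $U(1)_{B-L}$ model adds to the Standard Model a gauge boson $Z'$, three RHNs $N_R^i$ of $B-L$ charge $-1$, and a scalar $\Phi$ of charge $+2$.
The new Yukawa couplings are
\begin{equation}
\mathcal{L}\supset-\sum_{i,j}Y_D^{ij}\,\overline{\ell_L^i}HN_R^j-\frac12\sum_kY_{N^k}\Phi\,\overline{N_R^{k\,C}}N_R^k+{\rm H.c.}
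\end{equation}
As in Ref.~\cite{OS}, the DM is $\chi=N_R^3$, and its only nonzero Dirac coupling is a tiny $Y_D^{13}$.
The lifetime $\tau_\chi$ is therefore a free parameter.
For $m_\chi=3$ TeV, the branching ratios into $e^\pm W^\mp$, $\nu_eZ$ and $\nu_eh$ are $1/2$, $1/4$ and $1/4$.
Each decay yields on average $N_e=1/2$ electron or positron at
\begin{equation}
E_0=\frac{m_\chi^2-m_W^2}{2m_\chi}=1499~{\rm GeV}.
\end{equation}
We neglect the secondary electrons from the bosons, which add about one percent or less in the energy bin of interest.

Ref.~\cite{OS} obtained $m_{Z'}\simeq6$ TeV and $0.00807\le\alpha_{BL}\le0.0149$ from the relic density and the absence of a Landau pole.
These two parameters do not enter the decay signal, so our results hold throughout this window and outside it.
If $\chi$ is only a uniform fraction $\xi$ of the DM, one replaces $\tau_\chi$ by $\tau_\chi/\xi$ in both the gamma-ray limit and our bounds.

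\subsection{Constraints from gamma-ray observations}

Decays in the Galactic halo and at cosmological distances produce gamma rays, whether or not there is a nearby sub-halo.
From the Fermi-LAT analysis of Ref.~\cite{Cohen}, Ref.~\cite{OS} inferred that $\tau_\chi$ must exceed a few times $10^{28}$ s.
An analysis of the isotropic background gives lower limits of $(1$--$5)\times10^{28}$ s for a wide range of masses and channels~\cite{BH}.
We have not recomputed the limit for the RHN decay modes.
We therefore give our results as functions of
\begin{equation}
\tau_{28}\equiv\tau_\chi/(10^{28}~{\rm s}),
\end{equation}
and take $\tau_{28}=1$ and $2$ as reference values.

\subsection{Constraints from the acceleration of the Solar System}
\label{sec:acc}

The proper motions of quasars in Gaia EDR3 give a Solar System acceleration of $(2.32\pm0.16)\times10^{-10}$ m/s$^2$, in agreement with models of the Galaxy~\cite{Gaia}.
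We write $g$ for the magnitude of any additional acceleration of the Sun.
Limits are usually quoted for $g/c$, where $1~\mu$as/yr corresponds to $4.606\times10^{-11}$ m/s$^2$.

Ref.~\cite{Wang} derived 95\% upper limits on $g$ as a function of direction, taking the weakest result among three Galactic potentials.
From 26 binary pulsars, it found $g/c<0.693~\mu$as/yr in all sampled directions and $g/c<0.198~\mu$as/yr over half of the sky.
It also analyzed Gaia EDR3 in the same way.
With the enlarged errors of Ref.~\cite{NM}, the all-sky Gaia limit is about $2.3$ times the pulsar limit, that is,
\begin{equation}
g\lesssim7.4\times10^{-11}~{\rm m/s^2}.
\label{gmax}
\end{equation}

Our conclusions rest on Eq.~(\ref{gmax}), which refers to the Sun alone and holds for a source of any size and distance.
The pulsar limits just quoted assume that only the Sun is accelerated, whereas a sub-halo also pulls on nearby pulsars.
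We show the results based on them only as indications.
We have not converted the new Gaia DR4 measurement~\cite{DR4} into a limit on $g$.

\section{Decaying Dark Matter Interpretation and Its Gravitational Bound}
\label{sec:3}

\subsection{A sum rule for the CRE excess}

We use the same propagation equation as Ref.~\cite{OS}.
In the steady state, the CRE spectrum $f(E,\mathbf{x})$ obeys
\begin{equation}
-K(E)\nabla^2f-\frac{\partial}{\partial E}\left(b(E)f\right)=\frac{\rho(\mathbf{x})}{m_\chi\tau_\chi}\frac{dN}{dE},
\label{diffusion}
\end{equation}
where $\rho\ge0$ is the DM density, $K$ is the diffusion coefficient and $b$ is the energy loss rate.
We assume that $K$ does not decrease with energy.
We work in infinite space, since an escape boundary can only lower $f$.\footnote{The motion of a sub-halo at distance $d$ with speed $v$ changes the result at relative order $vd/2K$. This is about $4\%$ for $v=500$ km/s, $d=0.2$ kpc and the value of $K$ used below.}
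With the Sun at the origin and $r=|\mathbf{x}|$, the well-known solution is~\cite{Atoyan,BE}
\begin{equation}
f(E,\mathbf{0})=\frac{1}{m_\chi\tau_\chi b(E)}\int_E^{E_0}dE'\,\frac{dN}{dE'}\int d^3x\,\rho(\mathbf{x})\,\frac{e^{-r^2/\ell^2}}{\pi^{3/2}\ell^3},
\qquad
\ell^2(E,E')=4\int_E^{E'}dE''\,\frac{K(E'')}{b(E'')} .
\label{solution}
\end{equation}

Let us multiply Eq.~(\ref{solution}) by $K(E)$ and integrate over $E$ above a threshold $E_1$.
All integrands are non-negative, so the order of integration is free.
At fixed $E'$ we have $|K\,dE/b|=\ell\,d\ell/2$, and the substitution $u=r/\ell$ gives
\begin{equation}
\int_0^{L}\frac{\ell\,d\ell}{2}\,\frac{e^{-r^2/\ell^2}}{\pi^{3/2}\ell^3}
=\frac{1}{2\pi^{3/2}r}\int_{r/L}^\infty du\,e^{-u^2}
=\frac{\erfc(r/L)}{4\pi r}.
\label{kernel}
\end{equation}
This is the kernel of a steady point source~\cite{Atoyan}.
We define $\lambda\equiv\ell(E_1,E_0)$ and
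\begin{equation}
\reff\equiv\frac{1}{\pi\lambda^2}\int d^3x\,\rho(\mathbf{x})\,k(r),
\qquad
k(r)\equiv\frac{\erfc(r/\lambda)}{r}.
\label{reff}
\end{equation}
Because $\int d^3x\,k=\pi\lambda^2$, $\reff$ is a weighted average of the DM density around the Sun.
For a line, $dN/dE=N_e\,\delta(E-E_0)$, we obtain
\begin{equation}
\int_{E_1}^{E_0}dE\,K(E)f(E,\mathbf{0})=\frac{N_e\lambda^2}{4m_\chi\tau_\chi}\,\reff .
\label{line}
\end{equation}

Now let $U(\mathbf{x})$ be the Newtonian potential of the DM, and let $\overline{U}$ be its average with the weight $e^{-r^2/\lambda^2}/(\pi^{3/2}\lambda^3)$.
A mass $M$ at distance $r$ contributes $-GM/r$ to $U(\mathbf{0})$.
As in the Ewald decomposition~\cite{Ewald}, it contributes $-GM\erf(r/\lambda)/r$ to $\overline U$.
Hence $\overline U-U(\mathbf 0)=\pi G\lambda^2\reff$, and we arrive at the sum rule
\begin{equation}
\int_{E_1}^{E_0}dE\,K(E)f(E,\mathbf{0})=\frac{N_e}{m_\chi\tau_\chi}\,\frac{\overline U-U(\mathbf 0)}{4\pi G}.
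\label{sumrule}
\end{equation}
Whatever the DM distribution is, the CRE excess measures the depth of the DM potential well at the Sun.

For a general injection spectrum ending at $E_0$, let $N_e$ be the number of $e^\pm$ per decay above $E_1$.
Since $\ell(E_1,E')\le\lambda$ and Eq.~(\ref{kernel}) increases with $L$, the right-hand side of Eq.~(\ref{line}) becomes an upper bound.
Radiative losses of the primary electron thus only reduce the signal.
Using $K(E)\ge K(E_1)$, the number density $n_e$ of the CREs from DM above $E_1$ satisfies
\begin{equation}
n_e\le\frac{N_e\,t}{m_\chi\tau_\chi}\,\reff,
\qquad
t\equiv\frac{\lambda^2}{4K(E_1)} .
\label{ne}
\end{equation}

\subsection{The largest excess from a sub-halo}

We take the DM to consist of a smooth halo of local density $\rho_0$ and a sub-halo.
The smooth halo varies little over the length $\lambda$ and contributes $\rho_0$ to $\reff$.
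The sub-halo is centered at a distance $d$ from the Sun.
Its density $\rho_s(s)$ is any non-increasing function of the distance $s$ from its center, vanishing at infinity.
This includes cusped, cored, tidally truncated and ultra-compact profiles, and the Sun may lie inside.
The total DM density at the Sun is $\rho_\odot=\rho_0+\rho_s(d)$.

Such a profile is a superposition of concentric uniform balls with non-negative weights,
\begin{equation}
\rho_s(s)=\int d\nu(R)\,\theta(R-s),\qquad d\nu(R)=-d\rho_s(R)\ge0 .
\end{equation}
Both $\reff$ and the acceleration of the Sun are linear in $\nu$.
Every ball pulls the Sun toward the common center, so the accelerations cannot cancel.
We treat the balls with $R>d$ and $R\le d$ separately.

The balls with $R>d$ contain the Sun, and their densities add up to $\rho_s(d)$.
Since $\reff$ is an average, each of them contributes at most its own density.
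Together they contribute at most $\rho_s(d)$.

The balls with $R\le d$ attract the Sun as point masses.
Their total mass $M_{\rm in}$ therefore obeys
\begin{equation}
GM_{\rm in}/d^2\le g .
\label{Min}
\end{equation}
A ball of mass $M$ contributes $M\langle k\rangle_R/(\pi\lambda^2)$ to $\reff$, where $\langle k\rangle_R$ is the mean of $k$ over the ball.
For $r>0$,
\begin{equation}
\nabla^2k=\frac1r\frac{d^2}{dr^2}\erfc(r/\lambda)=\frac{4\,e^{-r^2/\lambda^2}}{\sqrt\pi\,\lambda^3}>0 .
\end{equation}
By Gauss's theorem, the mean of $k$ over a sphere that does not enclose the Sun grows with the radius of the sphere.
The same then holds for balls, so $\langle k\rangle_R\le\langle k\rangle_d$.
The ball with $R=d$ touches the Sun, and it contains an area $2\pi r^2(1-r/2d)$ of the heliocentric sphere of radius $r<2d$.
Thus,
\begin{equation}
\langle k\rangle_d=\frac{3}{2d^3}\int_0^{2d}dr\,r\left(1-\frac{r}{2d}\right)\erfc(r/\lambda)
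=\frac{\lambda}{d^2}\,\kappa\!\left(\frac{2d}{\lambda}\right),
\label{kd}
\end{equation}
where
\begin{align}
\kappa(y)&=3y\int_0^1dx\,x(1-x)\erfc(xy)\nonumber\\
&=\frac y2\erfc(y)+\frac{3\erf(y)}{4y}-\frac{e^{-y^2}}{2\sqrt\pi}-\frac{1-e^{-y^2}}{\sqrt\pi\,y^2}.
\label{kappa}
\end{align}
The second line follows by integrating by parts.
Adding the smooth halo and the two groups of balls, and using Eqs.~(\ref{Min}) and (\ref{kd}), we find
\begin{equation}
\reff\le\rho_\odot+\kappa\!\left(\frac{2d}{\lambda}\right)\frac{g}{\pi G\lambda}.
\label{bound}
\end{equation}

To remove the dependence on $d$, we maximize $\kappa$.
Put $y=e^u$ and $x=e^v$ in Eq.~(\ref{kappa}).
The integrand becomes $3e^{u+2v}(1-e^v)\erfc(e^{u+v})$, which is log-concave in $(u,v)$ because $\ln\erfc$ is concave and decreasing.
An integral of a log-concave function over one variable is log-concave in the other~\cite{Prekopa}, so $\ln\kappa$ is concave in $\ln y$.
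Eq.~(\ref{kappa}) gives $\kappa=0.25695$, $0.25745$ and $0.25651$ at $y=1.2$, $1.3$ and $1.4$.
The maximum therefore lies in this interval, and extending the two chords of $\ln\kappa$ shows that
\begin{equation}
0.257<\kappa_{\max}<0.259 .
\end{equation}
Combining Eqs.~(\ref{ne}) and (\ref{bound}), we obtain our main result,
\begin{equation}
n_e\le\frac{N_e\,t}{m_\chi\tau_\chi}\left[\rho_\odot+\kappa_{\max}\frac{g}{\pi G\lambda}\right].
\label{main}
\end{equation}

Neither coefficient in the bracket can be lowered.
A very large uniform ball centered on the Sun has $g=0$ and $\reff\to\rho_\odot$.
A uniform ball that just fails to reach the Sun saturates Eq.~(\ref{bound}) for every $d$, and it gives $\kappa_{\max}$ at $d\simeq0.64\lambda$.

A similar bound holds without any symmetry if the sub-halo, as seen from the Sun, lies within a cone of half-angle $\vartheta<90^\circ$.
Projecting its pull on the axis of the cone gives $g\ge G\cos\vartheta\int d^3x\,\rho_s/r^2$.
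The function $x\erfc(x)$ has its maximum $0.2404$ at $x=0.532$, so $k(r)<0.241\lambda/r^2$.
Eq.~(\ref{reff}) then yields
\begin{equation}
\reff\le\rho_0+\frac{0.241}{\cos\vartheta}\,\frac{g}{\pi G\lambda}.
\label{cone}
\end{equation}

\subsection{Constraints on the DAMPE interpretation}

The peak lies in the bin from $E_1=1318.3$ GeV to $1513.6$ GeV.
In units of $10^{-8}~{\rm m^{-2}\,s^{-1}\,sr^{-1}\,GeV^{-1}}$, the measured flux is $4.99\pm0.53\pm0.17$~\cite{DAMPE}.
The collaboration's smooth fit is
\begin{equation}
\Phi_{\rm fit}=1.62\times10^{4}\left(\frac{E}{100~{\rm GeV}}\right)^{-3.09}\left[1+\left(\frac{E}{914~{\rm GeV}}\right)^{8.3}\right]^{-0.1}
\end{equation}
in the same units, which gives $3.16$ at the mean bin energy of $1411.4$ GeV.
The excess is thus $\Delta\Phi=1.83\pm0.56$.
This is conservative, because the fit includes the peak bin.
With the bin width $\Delta E=195.3$ GeV, the excess number density is
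\begin{equation}
n_e=\frac{4\pi}{c}\,\Delta\Phi\,\Delta E=(1.50\pm0.46)\times10^{-19}~{\rm cm^{-3}} .
\label{nobs}
\end{equation}

We take the propagation parameters of Ref.~\cite{Yuan}, on which the estimate of Ref.~\cite{OS} is based:
$K=3.3\times10^{28}(E/{\rm GeV})^{1/3}$ cm$^2$/s and $b=10^{-16}(E/{\rm GeV})^2$ GeV/s.
They give
\begin{equation}
\lambda^2=1.98\times10^{45}~{\rm cm^2}\left(1318.3^{-2/3}-1499^{-2/3}\right)=1.35\times10^{42}~{\rm cm^2},
\end{equation}
so that $\lambda=0.377$ kpc and $t=9.34\times10^{11}$ s.
By Eq.~(\ref{ne}), the central value of Eq.~(\ref{nobs}) requires
\begin{equation}
\reff\ge\rho_*\equiv\frac{n_em_\chi\tau_\chi}{N_e\,t}=9.64\,\tau_{28}~{\rm GeV/cm^3}.
\label{required}
\end{equation}

This is of the same order as the density of $10$ GeV/cm$^3$ used in Ref.~\cite{OS}, but it has a different meaning.
There the density was the mass-weighted mean inside the sub-halo, while here it is an average over a region of size $\lambda$ around the Sun.
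For example, a ball of density $10$ GeV/cm$^3$ with $R=d=0.1$ kpc has $\kappa(0.531)=0.189$.
It contributes only $(4d/3\lambda)\,\kappa\times10~{\rm GeV/cm^3}=0.67$ GeV/cm$^3$ to $\reff$.

Inserting the numbers into Eq.~(\ref{bound}), we have
\begin{equation}
9.64\,\tau_{28}\le\frac{\rho_\odot}{{\rm GeV/cm^3}}+C\,\frac{g}{10^{-10}~{\rm m/s^2}},
\qquad
C=\begin{cases}6.0&\text{for any } d,\\ 4.35&\text{for } d=0.1~{\rm kpc}.\end{cases}
\label{numeric}
\end{equation}
Let us first suppose that the sub-halo adds little to the density at the Sun, so that $\rho_\odot\simeq\rho_0=0.4$ GeV/cm$^3$.
For the benchmark of Ref.~\cite{OS}, $d=0.1$ kpc and $\tau_{28}=2$, Eq.~(\ref{numeric}) demands
\begin{equation}
g\ge4.3\times10^{-10}~{\rm m/s^2}.
\end{equation}
This is nearly twice the entire measured acceleration of the Solar System, and about six times the limit in Eq.~(\ref{gmax}).
Even $\tau_{28}=1$ needs $g\ge2.1\times10^{-10}$ m/s$^2$.
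If the distance is left free, Eq.~(\ref{gmax}) gives
\begin{equation}
\tau_\chi\lesssim5.0\times10^{27}~{\rm s}.
\label{taumax}
\end{equation}
For a sub-halo of arbitrary shape within $\vartheta=45^\circ$, Eq.~(\ref{cone}) gives $\tau_\chi\lesssim6.4\times10^{27}$ s.
Both values lie below the gamma-ray limits quoted in Sec.~\ref{sec:2}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|cc|c|}
\hline
 & $g$ & \multicolumn{2}{c|}{maximum $\tau_\chi$ [$10^{27}$ s]} & maximum share of the\\
 & [$10^{-11}$ m/s$^2$] & any $d$ & $d=0.1$ kpc & excess for $\tau_{28}\ge2$\\
\hline
Gaia, all sky & 7.4 & 5.0 & 3.8 & 25\%\\
\hline
Pulsars, all sky & 3.2 & 2.4 & 1.9 & 12\%\\
Pulsars, half of the sky & 0.91 & 1.0 & 0.83 & 5\%\\
\hline
\end{tabular}
\end{center}
\caption{
Bounds from Eq.~(\ref{numeric}) for $m_\chi=3$ TeV and $\rho_\odot=0.4$ GeV/cm$^3$.
The last column holds for any $d$.
The pulsar rows are indicative, as explained in Sec.~\ref{sec:acc}.
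}
\label{table1}
\end{table}

Table~\ref{table1} collects the results.
Its last column can also be read as a limit on the signal that does not rely on the peak being real.
For $\tau_{28}\ge2$, the RHN DM adds at most $15\%$ to the smooth flux in this bin, which is less than the $1\sigma$ error of DAMPE.
For a different decay mode with the same mass, the maximum lifetimes scale with $N_e$.
They are four times larger for decay into $e^+e^-$.

The dependence on the other inputs is explicit.
The maximum lifetime is proportional to $1/n_e$, so lowering the excess by $1\sigma$ changes Eq.~(\ref{taumax}) to $7.2\times10^{27}$ s.
The two terms in Eq.~(\ref{main}) scale as $b^{-1}$ and $(Kb)^{-1/2}$.
At fixed $b$, reaching $\tau_{28}=2$ would require $K$ to be about $18$ times smaller than the value above.
The larger $K$ of Ref.~\cite{Coogan} would instead halve the acceleration term.
Finally, the RHN decay contains only one heavy boson, so its true gamma-ray limit could be weaker than those for boson pairs.
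If that limit were as low as $5\times10^{27}$ s, the Gaia bound alone would be marginal, and the exclusion would depend on the pulsar data.

\subsection{Other DM distributions}

The exclusion above does not cover two cases.
One is a set of clumps, or a very irregular structure, whose pulls on the Sun cancel.
The other is a dense sub-halo that contains the Sun, as Ref.~\cite{Coogan} found to be likely for annihilation.
In the second case, Eqs.~(\ref{gmax}) and (\ref{numeric}) require
\begin{equation}
\rho_\odot\gtrsim(9.64\,\tau_{28}-4.4)~{\rm GeV/cm^3},
\end{equation}
which is $5.2$ GeV/cm$^3$ for $\tau_{28}=1$ and $15$ GeV/cm$^3$ for $\tau_{28}=2$.
These values exceed the local density of all matter, $0.097\pm0.013~M_\odot/{\rm pc}^3=3.7\pm0.5$ GeV/cm$^3$, of which only about $0.5$ GeV/cm$^3$ is dark~\cite{McKee}.
An extended, long-lived overdensity is therefore excluded.
However, such determinations assume that the stars are in equilibrium, and they do not exclude a sub-halo passing by within about a million years.

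We cannot rule out these remaining cases, but we can make two statements about them that hold for every distribution.

The first concerns pulsar timing, which measures the line-of-sight acceleration of a pulsar relative to the Sun.
Let $a(r)$ be the inward value of this quantity due to the DM in excess of the smooth halo, averaged over the heliocentric sphere of radius $r$.
The acceleration of the Sun drops out of the average, and Gauss's law gives $a(r)=GM(r)/r^2$, where $M(r)$ is the enclosed excess mass.
The kernel can be written as
\begin{equation}
k(r)=\int_r^\infty\frac{dr'}{r'^2}\,w(r'/\lambda),
\qquad
w(x)=\erfc(x)+\frac{2x}{\sqrt\pi}\,e^{-x^2}.
\end{equation}
Substituting this into Eq.~(\ref{reff}), exchanging the integrals and using $\int_0^\infty dx\,w(x)=2/\sqrt\pi$, we find
\begin{equation}
\reff-\rho_0=\frac{1}{\pi G\lambda^2}\int_0^\infty dr\,w(r/\lambda)\,a(r)
\le\frac{2}{\pi^{3/2}G\lambda}\,\sup_ra(r).
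\end{equation}
Equality holds for an excess density proportional to $1/r$.
With Eq.~(\ref{required}), every distribution that produces the peak must have
\begin{equation}
\sup_ra(r)\ge(3.7\,\tau_{28}-0.15)\times10^{-11}~{\rm m/s^2}.
\label{monopole}
\end{equation}
This is comparable to the accelerations now probed by pulsars~\cite{Wang}.
The present sample is too sparse to measure the spherical average at all radii, so Eq.~(\ref{monopole}) is a prediction and not yet an exclusion.

The second statement concerns how often such a distribution occurs.
It is well known that clumping does not enhance the mean signal from decay~\cite{ITW}.
Suppose that a fraction $F$ of the mean local density $\rho_0$ resides in substructure of arbitrary shapes, masses and correlations, and that the Sun is at a random position.
The contribution of the substructure to $\reff$ is then a non-negative random variable with mean $F\rho_0$.
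For $\rho_*>\rho_0$, Markov's inequality gives
\begin{equation}
P(\reff\ge\rho_*)\le\frac{F\rho_0}{\rho_*-(1-F)\rho_0}.
\label{markov}
\end{equation}
For $\tau_{28}\ge1$, this is below $0.044\,F$, and hence below $5\%$ even if all of the DM is clumped.
Simulations of cold DM give a substructure fraction below $0.1\%$ inside the solar circle~\cite{Aquarius}.
Allowing $F=1\%$, we still have $P<5\times10^{-4}$.

\section{Summary}
\label{sec:4}

The DAMPE peak has been interpreted as the decay of a $3$ TeV RHN DM in a nearby sub-halo, with a lifetime of $(1$--$2)\times10^{28}$ s.
We have shown that the CRE excess from any decaying DM is fixed by the gravitational potential of the DM through the sum rule in Eq.~(\ref{sumrule}).
For a spherical sub-halo with any non-increasing profile, we have derived the optimal bound in Eq.~(\ref{main}), in terms of the DM density at the Sun and the acceleration of the Solar System.

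For standard isotropic diffusion and the canonical density at the Sun, the Gaia data then require $\tau_\chi\lesssim5\times10^{27}$ s, whatever the mass and distance of the sub-halo.
At the proposed lifetime of $2\times10^{28}$ s, the RHN DM can supply at most a quarter of the excess.
This holds for all $\alpha_{BL}$ and $m_{Z'}$.
It excludes this explanation of the peak, but not the RHN as the DM.

A passing sub-halo that contains the Sun, or several clumps whose pulls cancel, would evade this conclusion.
Such configurations are improbable by Eq.~(\ref{markov}), and they must produce the inward acceleration in Eq.~(\ref{monopole}).
As more nearby binary pulsars are timed, these last possibilities will be tested as well.

\end{document}
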